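\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[top=1in, bottom=1in, left=1.2in, right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\makeatletter
\def\blfootnote{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}

\begin{document}
\title{A short proof of global well-posedness for the resonant\\
Majda-Biello system on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Majda-Biello system with dispersion ratio $4$,
\[
u_t+u_{xxx}=-vv_x,\qquad v_t+4v_{xxx}=-(uv)_x,\qquad x,t\in\R .
\]
X.~Yang used the I-method to prove that it is globally well-posed in
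$H^s(\R)\times H^s(\R)$ for $s\in[\frac34,1)$. We give a short proof of this
theorem, endpoint included. After a cubic correction, the time derivative of the
$H^s$ energy is bounded by the mass times the square of the $H^s$ norm, so
Gronwall's inequality applies. The multiplier of the correction is the average of
a third derivative over a cube, and this formula gives the required bounds without
any division into frequency regions. The resulting a priori estimate holds for
every solution that is continuous in time with values in $H^s\times H^s$, where
$\frac12<s\le1$.
\end{abstract}

\blfootnote{2020 Mathematics Subject Classification. 35Q53; 35B45; 35G55.}
\blfootnote{Key words and phrases. Majda-Biello system; Global well-posedness;
Modified energy; A priori estimate.}

\tableofcontents

\section{Introduction}

\subsection{Literature review and main result}

The system
\begin{equation}\label{MB}
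\left\{
\begin{array}{rcl}
u_t+u_{xxx}&=&-vv_x,\\
v_t+\alpha v_{xxx}&=&-(uv)_x,\\
(u,v)|_{t=0}&=&(u_0,v_0)\in\HH^s:=H^s(\R)\times H^s(\R),
\end{array}
\right.
\end{equation}
with $\alpha\neq0$ and real-valued unknowns, goes back to the work of Majda and
Biello \cite{MB03} on the interaction of barotropic and equatorial Rossby waves.
The regularity needed to solve it depends on the zeros of
$\xi_1^3+\alpha\xi_2^3+\alpha\xi_3^3$ on the plane $\xi_1+\xi_2+\xi_3=0$.

\smallskip
\textbf{Case 1: $\alpha<0$, $\alpha=1$ or $\alpha>4$.} As for the KdV equation,
the problem is locally well-posed for $s>-\frac34$; see \cite{Oh09,YZ22}. For
$\alpha=1$, Oh \cite{Oh09b} showed that these solutions are global.

\textbf{Case 2: $\alpha\in(0,4)\setminus\{1\}$.} There are two resonant lines
besides $\xi_1=0$. Oh \cite{Oh09} proved local well-posedness for $s\ge0$, and
conservation of the $L^2$ norm makes the result global.

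\textbf{Case 3: $\alpha=4$.} The two lines merge. Yang and Zhang \cite{YZ22}
proved local well-posedness for $s\geq\frac34$, which is the best possible range
for a $C^2$ solution map \cite{YLZ24}. They also obtained global well-posedness
for $s\ge1$ from the conservation laws. The range $\frac34\le s<1$ was settled by
Yang \cite{Yang25} with a refinement of the I-method of \cite{CKSTT03}.

\smallskip
For the periodic problem, which has also been treated by the I-method, see
Oh \cite{Oh09b} and Wang and Yang \cite{WY26}. The purpose of this paper is to
give a simpler proof of Yang's theorem.

\begin{theorem}[Yang \cite{Yang25}]\label{main}
Let $\alpha=4$ and $s\in[\frac34,1)$. Then \eqref{MB} is globally well-posed in
$\HH^s$.
\end{theorem}

This means that the existence, uniqueness and analytic dependence given by the
local theory (Proposition \ref{lwp} below) hold on time intervals of arbitrary
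length, for data of arbitrary size. That local theory is the only result on
\eqref{MB} that we quote. We deduce Theorem \ref{main} from the following
estimate.

\begin{theorem}\label{apriori}
Let $\alpha=4$ and $\frac12<s\le1$. Suppose that $w=(u,v)\in C([0,T];\HH^s)$ is
real-valued and solves \eqref{MB} in the sense of distributions. Then the mass
$M=\|w(t)\|_{\HH^0}^2$ does not depend on $t$, and
\begin{equation}\label{bound}
\|w(t)\|_{\HH^s}^2\le C\big(\|w(0)\|_{\HH^s}^2+M^2\big)e^{CMt},
\qquad 0\le t\le T,
\end{equation}
where $C$ depends only on $s$.
\end{theorem}

\subsection{Outline of the approach}

We measure $\wh u$ with a weight $a(\xi)$ and $\wh v$ with the weight $a(2\xi)$,
and subtract a cubic term so that the time derivative becomes quartic. This
pairing of weights is the key idea of \cite{Yang25}: for a particular $a$, our
functional is the second modified energy of that paper. The second difference in
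\eqref{eta}, the size of the multipliers, and the fact that the quartic terms can
be estimated at a fixed time are also found there
\cite[Lemmas 3.4, 3.5 and 4.5]{Yang25}. Multilinear corrections of this kind come
from \cite{CKSTT03} and were applied to \eqref{MB} in \cite{Oh09b}. For their use
directly at the level of a Sobolev norm, see \cite{KT07,Liu15,HITW15}.

Two observations shorten the proof. The main one is that almost conservation is
unnecessary. For $a(\xi)=\jb{\xi}^{2s}$ the quartic terms carry $2s-1$
derivatives. With $W=|\wh w|$, they are bounded by
\[
\|w\|_{\HH^{2s-1}}\,\|W\|_{L^1}^2\,\|w\|_{\HH^0}\ \ls\ M\,\|w\|_{\HH^s}^2 ,
\]
because interpolation against the mass costs the powers $2-\frac1s$ and $\frac1s$
of $\|w\|_{\HH^s}$, and these add up to exactly $2$. So the energy inequality is
linear, however large the data are. This removes the $I$-operators, the
Hamiltonian, the local theory and bilinear estimates adapted to $I$, the rescaling,
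the dyadic decomposition and the bootstrap argument of \cite{Yang25}.

The second observation is formula \eqref{sigma}, which defines the cubic multiplier
as an average instead of a quotient. Its bounds then follow from the fundamental
theorem of calculus.

Theorem \ref{main} asserts no rate of growth for the $\HH^s$ norm. We note that
our rate \eqref{bound} is exponential, whereas following the parameters through
the longer argument of \cite{Yang25} gives a polynomial one.

\subsection{Organization of the paper}

Section \ref{S2} defines the modified energy, and Section \ref{S3} treats its
multiplier. Section \ref{S4} bounds the growth of the energy. Both theorems are
proved in Section \ref{S5}.

\section{The modified energy}\label{S2}

\subsection{Notation}

Until Section \ref{S52}, we fix $s$ and a solution $w=(u,v)$ as in Theorem
\ref{apriori}. Constants, including those implicit in $\ls$, depend only on $s$
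and on a cutoff function fixed in Section \ref{S51}. We normalize the Fourier
transform in $x$ by $\wh g(\xi)=\frac1{2\pi}\int e^{-ix\xi}g(x)\,dx$, so that
$\wh{gh}=\wh g*\wh h$. Put
\[
\jb{\xi}=(1+\xi^2)^{1/2},\qquad W=\big(|\wh u|^2+|\wh v|^2\big)^{1/2},\qquad
\|w\|_r=\|w\|_{\HH^r}=\|\jb{\xi}^rW\|_{L^2}.
\]
Since $s>\frac12$, we have $\|W\|_{L^1}\ls\|w\|_s$. Let $\Gamma$ be the plane
$\xi_1+\xi_2+\xi_3=0$, with the measure $d\xi_k\,d\xi_l$, which is the same for
all $k\ne l$. Write
\[
\Lambda(m;g_1,g_2,g_3)=\int_\Gamma m(\xi_1,\xi_2,\xi_3)\,
\wh{g_1}(\xi_1)\,\wh{g_2}(\xi_2)\,\wh{g_3}(\xi_3).
\]
For bounded $m$ this integral converges absolutely on $(u,v,v)$, and Young's
inequality gives
\begin{equation}\label{tri}
|\Lambda(m;u,v,v)|\le\|m\|_{L^\infty}\|W\|_{L^2}^2\|W\|_{L^1}
\ls\|m\|_{L^\infty}\|w\|_0^2\|w\|_s .
\end{equation}

The functions $\wh{v^2}$ and $\wh{uv}$ are continuous in $(\xi,t)$ and bounded in
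modulus by $W*W$. By Duhamel's formula, we may therefore choose representatives
of $\wh u$ and $\wh v$ which, for almost every $\xi$, are $C^1$ in $t$ and satisfy
\begin{equation}\label{ode}
\partial_t\wh u=i\xi^3\wh u-\tfrac i2\,\xi\,\wh{v^2},\qquad
\partial_t\wh v=4i\xi^3\wh v-i\xi\,\wh{uv}.
\end{equation}

\subsection{The quadratic energy and its time derivative}

Let $a\in C_c^\infty(\R)$ be real and even. Define the odd function
$f(\xi)=\xi a(\xi)$ and the energy
\[
Q_a(t)=\int_\R\Big(a(\xi)|\wh u(\xi,t)|^2+a(2\xi)|\wh v(\xi,t)|^2\Big)\,d\xi .
\]
Because $a$ has compact support, the computations below are valid for $w$ itself,
with no smoothing of the solution. Write $|\wh u(\xi)|^2=\wh u(\xi)\wh u(-\xi)$,
and likewise for $v$. On differentiating with \eqref{ode}, the linear terms
cancel and we find
\[
Q_a'=i\int_\R f(\xi)\,\wh u(\xi)\,\wh{v^2}(-\xi)\,d\xi
+i\int_\R f(2\xi)\,\wh v(\xi)\,\wh{uv}(-\xi)\,d\xi .
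\]
Symmetrizing in the two frequencies of $v$ gives
\begin{equation}\label{dQ}
Q_a'=i\Lambda(\eta;u,v,v),\qquad
\eta:=f(\xi_1)+\tfrac12f(2\xi_2)+\tfrac12f(2\xi_3).
\end{equation}

\subsection{The cubic correction}

On $\Gamma$ we use the coordinates $p=\xi_2+\xi_3=-\xi_1$ and $q=\xi_2-\xi_3$.
Then $2\xi_2=p+q$ and $2\xi_3=p-q$, so
\begin{equation}\label{eta}
2\eta=f(p+q)-2f(p)+f(p-q),\qquad
\Omega:=\xi_1^3+4\xi_2^3+4\xi_3^3=3pq^2 .
\end{equation}
Define
\begin{equation}\label{sigma}
\sigma=\frac16\int_{[0,1]^3}f'''(\theta_1p+\theta_2q-\theta_3q)\,d\theta,
\qquad B_a(t)=\Lambda(\sigma;u,v,v).
\end{equation}
The modified energy is $Q_a-B_a$. As a guide, the formal choice $a(\xi)=\xi^2$
gives $\sigma=1$, and $Q_a-B_a$ is then a multiple of the Hamiltonian
$\int(u_x^2+4v_x^2-uv^2)\,dx$.

\section{Estimates on the multiplier}\label{S3}

The weight enters all our estimates only through the quantity
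\[
K_a=\sup_{\xi\in\R}\Big(|f'''(\xi)|+\jb{\xi}^{1-2s}|f''(\xi)|\Big).
\]

\begin{lemma}\label{mult}
On $\Gamma$ we have $\Omega\sigma=\eta$ and $|\sigma|\le K_a$. Moreover, whenever
$\{j,k,l\}=\{1,2,3\}$,
\begin{equation}\label{xisigma}
|\xi_j\sigma|\ls K_a\big(\jb{\xi_k}^{2s-1}+\jb{\xi_l}^{2s-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
The bound $|\sigma|\le K_a$ is immediate from \eqref{sigma}. Integrating in all
three variables gives
\[
6pq^2\sigma=\big[f(p+q)-2f(p)+f(p-q)\big]-\big[f(q)-2f(0)+f(-q)\big].
\]
The second bracket vanishes because $f$ is odd, so $\Omega\sigma=\eta$ by
\eqref{eta}. Integrating only in $\theta_1$, or only in $\theta_2$, gives
\begin{align*}
6p\sigma&=\int_{[0,1]^2}\big[f''(p+\theta_2q-\theta_3q)-f''(\theta_2q-\theta_3q)\big]
\,d\theta_2\,d\theta_3,\\
6q\sigma&=\int_{[0,1]^2}\big[f''(\theta_1p+q-\theta_3q)-f''(\theta_1p-\theta_3q)\big]
\,d\theta_1\,d\theta_3 .
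\end{align*}
Every argument of $f''$ here has modulus at most $\rho:=|p|+|q|$. Since $2s-1>0$,
it follows that $\rho|\sigma|\le K_a\jb{\rho}^{2s-1}$. This implies
\eqref{xisigma}, because on $\Gamma$
\[
|\xi_j|\le\rho=2\max\{|\xi_2|,|\xi_3|\}\le2\big(|\xi_k|+|\xi_l|\big).\qedhere
\]
\end{proof}

\section{Growth estimate of the modified energy}\label{S4}

\begin{lemma}\label{interp}
We have $\|w\|_{2s-1}\|W\|_{L^1}^2\ls\|w\|_0\|w\|_s^2$.
\end{lemma}

\begin{proof}
We may assume $w\neq0$ and define $L>0$ by $\|w\|_s=L^s\|w\|_0$. Since
$0\le2s-1\le s$, H\"older's inequality gives $\|w\|_{2s-1}\le L^{2s-1}\|w\|_0$.
The Cauchy-Schwarz inequality on $|\xi|\le L$ and on $|\xi|>L$ gives
\[
\|W\|_{L^1}\ls L^{1/2}\|w\|_0+L^{1/2-s}\|w\|_s=2L^{1/2}\|w\|_0 .
\]
Hence $\|w\|_{2s-1}\|W\|_{L^1}^2\ls L^{2s}\|w\|_0^3=\|w\|_0\|w\|_s^2$.
\end{proof}

\begin{proposition}\label{growth}
For every real even $a\in C_c^\infty(\R)$ and every $t\in[0,T]$,
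\begin{equation}\label{key}
|Q_a(t)-Q_a(0)|\ls K_a\Big(\|w(t)\|_0^2\|w(t)\|_s+\|w(0)\|_0^2\|w(0)\|_s
+\int_0^t\|w(\tau)\|_0^2\|w(\tau)\|_s^2\,d\tau\Big).
\end{equation}
\end{proposition}

\begin{proof}
Differentiate $\wh u(\xi_1)\wh v(\xi_2)\wh v(\xi_3)$ by means of \eqref{ode},
multiply by $\sigma$, and integrate over $[0,t]\times\Gamma$. Since
$\Omega\sigma=\eta$, we obtain
\begin{equation}\label{dB}
B_a(t)-B_a(0)=i\int_0^t\big(\Lambda(\eta;u,v,v)-R\big)\,d\tau,
\end{equation}
where
\[
R=\tfrac12\Lambda(\xi_1\sigma;v^2,v,v)+\Lambda(\xi_2\sigma;u,uv,v)
+\Lambda(\xi_3\sigma;u,v,uv).
\]
The use of Fubini's theorem is justified by absolute convergence. For the cubic
terms this follows from \eqref{tri}, as $\sigma$ and $\eta$ are bounded. For $R$
it follows from the next estimate.

In the $j$-th term of $R$, the factor at frequency $\xi_j$ is bounded by $W*W$,
and the other two factors are bounded by $W$. We apply \eqref{xisigma}, then the
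Cauchy-Schwarz and Young inequalities, and finally Lemma \ref{interp}:
\begin{align*}
|R|&\ls K_a\iint_{\R^2}\jb{\xi}^{2s-1}W(\xi)\,W(\zeta)\,(W*W)(-\xi-\zeta)\,d\zeta\,d\xi\\
&\le K_a\|w\|_{2s-1}\|W*W*W\|_{L^2}\\
&\le K_a\|w\|_{2s-1}\|W\|_{L^1}^2\|w\|_0\ \ls\ K_a\|w\|_0^2\|w\|_s^2 .
\end{align*}
By \eqref{dQ} and \eqref{dB},
\[
Q_a(t)-Q_a(0)=B_a(t)-B_a(0)+i\int_0^tR\,d\tau .
\]
Since $|B_a|\ls K_a\|w\|_0^2\|w\|_s$ by \eqref{tri} and Lemma \ref{mult}, this
proves \eqref{key}.
\end{proof}

\section{Global well-posedness}\label{S5}

\subsection{The a priori estimate}\label{S51}

\begin{proof}[Proof of Theorem \ref{apriori}]
Fix a real even $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$, and let $N\ge1$. We
apply Proposition \ref{growth} with two weights.

First take $a(\xi)=\chi(\xi/N)$. Then $|f''|\ls N^{-1}$ and $|f'''|\ls N^{-2}$,
so $K_a\ls N^{-1}$. As $N\to\infty$, dominated convergence gives
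$Q_a(t)\to\|w(t)\|_0^2$, while the right side of \eqref{key} tends to zero. Thus
the mass $M$ is constant.

Next take $a(\xi)=\jb{\xi}^{2s}\chi(\xi/N)$. For $0\le k\le3$, the $k$-th
derivative of $\chi(\xi/N)$ is $O(\jb{\xi}^{-k})$ uniformly in $N$. Hence
$|f''|\ls\jb{\xi}^{2s-1}$ and $|f'''|\ls\jb{\xi}^{2s-2}\le1$, that is,
$K_a\ls1$. Put $y(t)=\|w(t)\|_s$. Since $\jb{\xi}\le\jb{2\xi}\le2\jb{\xi}$,
dominated convergence shows that $Q_a(t)$ tends to a limit between $y(t)^2$ and
$4y(t)^2$ as $N\to\infty$. So \eqref{key} yields
\[
y(t)^2\le4y(0)^2+CM\big(y(t)+y(0)\big)+CM\int_0^ty(\tau)^2\,d\tau .
\]
Using $CMy\le\frac12y^2+\frac12C^2M^2$ and enlarging $C$, we get
\[
y(t)^2\le C\big(y(0)^2+M^2\big)+CM\int_0^ty(\tau)^2\,d\tau .
\]
Gronwall's inequality now gives \eqref{bound}.
\end{proof}

\subsection{Proof of the main theorem}\label{S52}

Let $X^\alpha_{s,b}$ be the Fourier restriction space with norm
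$\|\jb{\xi}^s\jb{\tau-\alpha\xi^3}^b\,\widetilde g(\xi,\tau)\|_{L^2(\R^2)}$, where
$\widetilde g$ is the space-time Fourier transform. For a compact time interval
$J$, let $Y_{s,b}(J)$ be the restriction of $X^1_{s,b}\times X^4_{s,b}$ to
$\R\times J$. If $b>\frac12$, then $Y_{s,b}(J)\subset C(J;\HH^s)$.

\begin{proposition}[Yang and Zhang {\cite[Theorem 1.4]{YZ22}}]\label{lwp}
Let $\alpha=4$ and $s\ge\frac34$. There is $b\in(\frac12,1]$ with the following
property. For each $r>0$ there is $\delta_0(s,r)>0$ such that, if
$0<\delta\le\delta_0(s,r)$ and $w_0$ is real-valued with $\|w_0\|_s<r$, then
\eqref{MB} has a unique solution $w\in Y_{s,b}([0,\delta])$ with $w(0)=w_0$. This
solution is real-valued, and the map $w_0\mapsto w$ is real analytic from that
ball into $C([0,\delta];\HH^s)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r,T>0$ and let $\|w_0\|_s<r$. With $C$ as in \eqref{bound}, choose $r_*>r$
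such that $r_*^2>C(r^2+r^4)e^{Cr^2T}$. Then choose an integer $n$ such that
$\delta:=T/n\le\delta_0(s,r_*)$.

Suppose the solution has been constructed in $C([0,k\delta];\HH^s)$ for some
$0\le k<n$. Theorem \ref{apriori} gives $\|w(k\delta)\|_s<r_*$, so Proposition
\ref{lwp} continues it to $[0,(k+1)\delta]$. After $n$ steps we have a solution
in $C([0,T];\HH^s)$.

This solution lies in $Y_{s,b}([0,T])$. Indeed, conjugation by the linear flow
identifies $Y_{s,b}(J)$ with $H^b(J;\HH^s)$, and for $\frac12<b\le1$ a continuous
function that is piecewise in $H^b$ belongs to $H^b$. Uniqueness in
$Y_{s,b}([0,T])$ follows by applying Proposition \ref{lwp} on the $n$ subintervals
in turn. On each subinterval the solution is obtained from $w_0$ by composing at
most $n$ analytic maps, so it depends analytically on $w_0$.

Finally, the system is invariant under $(x,t)\mapsto(-x,-t)$, which gives the same
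conclusions on $[-T,0]$. As $r$ and $T$ are arbitrary, the theorem follows.
\end{proof}

\end{document}
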